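\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^2}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Steady states near the Bahouri--Chemin patch]{A Short Construction of Steady States of the 2D Euler Equations near the Bahouri--Chemin Patch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elgindi and Huang proved that the Bahouri--Chemin patch on $\mathbb{T}^2$ is the endpoint of a smooth curve of smooth steady Euler flows. We deduce this from Hardy's inequality and the contraction principle in $L^2$. We also give a short construction of their singular steady states.
\end{abstract}

\maketitle

\section{Introduction and Notation}

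\subsection{Introduction}
The vorticity $\omega$ of an ideal incompressible fluid on $\T=\mathbb{R}^2/\mathbb{Z}^2$ obeys
\[
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi=(-\partial_y\psi,\partial_x\psi),\qquad \Delta\psi=\omega .
\]
Every smooth solution of $\Delta\psi=F(\psi)$ with $F$ smooth gives a steady state. The Bahouri--Chemin patch \cite{BC} is the steady state
\[
\psi_0=\Delta^{-1}[-\sgn(x)\sgn(y)],\qquad |x|,|y|<\tfrac12,
\]
which corresponds to the discontinuous function $F=-\sgn$. Its velocity is only log-Lipschitz at the origin. This feature drives the examples of fast growth of $\nabla\omega$ found by Denisov \cite{De} and, in the disk, by Kiselev and \v{S}ver\'ak \cite{KS}.

Near a smooth non-degenerate steady state, other steady states can be found by linearization \cite{CS,CDG}. The jump of $F$ puts $\psi_0$ outside that theory. Elgindi and Huang \cite{EH} showed that $\psi_0$ is nevertheless a limit of smooth steady states, and also a limit of steady states with unbounded vorticity. Huang and Zhang \cite{HZ} then found the optimal H\"older space for the convergence of the second family. Radu and Stevenson \cite{RS} have since desingularized non-degenerate rotating patches.

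The only proof we know of the theorem on smooth steady states is the original one. It starts from the logarithmic asymptotics of $\psi_0$ at the origin, estimates the area of the sublevel sets of nearby functions, and applies Schauder's theorem. Smooth dependence on the parameter takes a further estimate on the shape of those sets, the Fredholm alternative, and a separate uniqueness theorem. In this paper, one contraction estimate replaces all of these steps.

\subsection{Main results}
A function is \emph{odd-odd} if it is odd in $x$ and odd in $y$. Our main purpose is a short proof of the following result, which is \cite[Theorem 1.1]{EH}.

\begin{theorem}\label{main}
There is $\epsilon_0>0$ such that for each $\epsilon\in(0,\epsilon_0)$ there are a smooth odd function $F_\epsilon$ and a smooth odd-odd function $\psi_\epsilon$ with
\[
\psi_\epsilon=\Delta^{-1}F_\epsilon(\psi_\epsilon)\quad\text{on }\T .
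\]
The family has the following properties:
\begin{itemize}
\item $\|\Delta\psi_\epsilon\|_{L^\infty(\T)}\le1$.
\item The function $(\epsilon,x,y)\mapsto\psi_\epsilon(x,y)$ belongs to $C^\infty((0,\epsilon_0)\times\T)$.
\item $\|\psi_\epsilon-\psi_0\|_{C^{1,\alpha}(\T)}\to0$ as $\epsilon\to0$, for every $\alpha\in[0,1)$.
\end{itemize}
\end{theorem}

The second result contains \cite[Theorems 1.2 and 3.1]{EH}. Let $Q=(0,\frac12)^2$, and let $d$ be the distance to the separatrices $\{x\in\frac12\mathbb{Z}\}\cup\{y\in\frac12\mathbb{Z}\}$.

\begin{theorem}\label{main2}
Let $s,\epsilon\in(0,1)$ and $\beta=\frac{2s}{1+s}$. There is exactly one odd-odd function $\phi_\epsilon\in C^1(\T)$ such that
\begin{equation}\label{singular}
\phi_\epsilon>0\quad\text{and}\quad-\Delta\phi_\epsilon=\max\{1,(\epsilon/\phi_\epsilon)^s\}\quad\text{in }Q .
\end{equation}
It is the stream function of a steady weak solution of the Euler equations. It is symmetric in $x$ and $y$, and $\phi_\epsilon\ge\psi_0$ in $Q$. With constants $c,C>0$ depending only on $s$:
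\begin{itemize}
\item $c\,\epsilon^sd^{-s}\le|\Delta\phi_\epsilon|\le1+C\epsilon^{\beta/2}d^{-\beta}$.
\item $\|\phi_\epsilon-\psi_0\|_{C^1(\T)}\le C\epsilon^{\beta/2}$.
\item Some non-constant particle trajectories reach the origin in finite time, and others issue from it.
\end{itemize}
\end{theorem}

\subsection{Main ideas of the paper}
As in \cite{EH}, we smooth the sign function at scale $\epsilon$ and solve a fixed point problem for odd-odd functions. The derivative of $F_\epsilon$ is of order $1/\epsilon$, which seems to rule out a contraction. However, since $\int dt/t$ diverges, $F_\epsilon$ can pass from $0$ to $-1$ while $|tF_\epsilon'(t)|$ stays below any prescribed constant. The linearized map is then bounded by a small multiple of $|\Delta^{-1}h|/|\psi|$. If $\psi$ is at least a fixed multiple of $\sin2\pi x\sin2\pi y$ in $Q$, Hardy's inequality in each variable bounds this quotient by $h$ in $L^2$. Concavity preserves that lower bound. Existence, uniqueness of the fixed point, and invertibility of the linearization follow together. Nothing about $\psi_0$ is used beyond its definition.

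The ingredients are classical. The first eigenfunction is the usual lower barrier for sublinear elliptic problems; see \cite{Am,BO} for that theory. Odd reflections of positive solutions give the saddle solutions of \cite{DFP}, which were used for Euler flows in \cite{GXX}. Hardy inequalities with sine weights appear in the study of the Euler equations in \cite{El}. The dependence on $\epsilon$ is treated as in the uniform contraction principle \cite{CH}. Our contribution is the observation that a slowly varying $F_\epsilon$ makes the problem contractive, uniformly in $\epsilon$.

Equation \eqref{singular} is a singular Dirichlet problem of the type studied in \cite{CRT,dP} and, in Lipschitz domains, in \cite{GLZ}. We use a standard device for such problems: comparison with eigenfunctions of inscribed subdomains. It replaces the homogeneous barrier of \cite{EH}, covers all $s$ at once, and also gives the statement about trajectories. For finer results on $\phi_\epsilon$, see \cite{HZ}.

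\subsection{Organization of the paper}
Section \ref{sec:smooth} proves Theorem \ref{main}. Section \ref{sec:singular}, which is independent of it, proves Theorem \ref{main2}. Appendix \ref{app} records the textbook facts that we use.

\subsection{Notation}
\begin{itemize}
\item $X$: the odd-odd functions in $L^2(\T)$, with the $L^2$ norm $\|\cdot\|$. They are determined by their values on $Q$.
\item $K=-\Delta^{-1}$: convolution with the Green's function $G$ of $-\Delta$ on $\T$.
\item $S=\sin2\pi x\,\sin2\pi y$ and $\lambda=8\pi^2$. Thus $KS=S/\lambda$, $0<S\le1$ in $Q$, and $\psi_0=K(\sgn S)$.
\item $z=(x,y)$: a point of $\T$. Distances are periodic distances.
\item $c,C$: positive constants independent of $\epsilon$.
\end{itemize}

\section{Smooth steady states near $\psi_0$}\label{sec:smooth}
After choosing $F_\epsilon$, we construct $\psi_\epsilon$ and prove its convergence. We then turn to the dependence on $\epsilon$.

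\subsection*{The choice of $F_\epsilon$}
Set
\[
F_\epsilon(t)=-f(t/\epsilon),\qquad f(t)=\tanh\big(\tfrac1{16}\arsinh t\big).
\]
We use only that $f$ is smooth and odd, and that on $[0,\infty)$
\begin{equation}\label{f}
f\text{ is concave},\qquad 0\le tf'(t)\le\tfrac1{16},\qquad \lim_{t\to\infty}f(t)=1 .
\end{equation}
These hold because $\tanh$ and $\arsinh$ are increasing and concave there, and $f'(t)\le\frac1{16}(1+t^2)^{-1/2}$. Define $\epsilon_0$ by $f\big(\frac1{2\lambda\epsilon_0}\big)=\frac12$.

\subsection{On the existence and convergence of $\psi_\epsilon$}
With $w=-\Delta\psi$ as the unknown, the equation $\psi=\Delta^{-1}F_\epsilon(\psi)$ becomes
\[
w=T_\epsilon w:=f(Kw/\epsilon).
\]
The operator $K:X\to C^0(\T)$ is bounded, and composition with $f$ is smooth on $C^0(\T)$ (Lemma \ref{standard}). Both preserve odd-odd symmetry. Hence $(\epsilon,w)\mapsto T_\epsilon w$ is a smooth map from $(0,\infty)\times X$ to $X$. Consider the non-empty closed convex set
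\[
M=\{w\in X:\ w\ge S/2\text{ a.e. in }Q\}.
\]

\begin{lemma}[Contraction estimate]\label{contraction}
If $0<\epsilon<\epsilon_0$ and $w\in M$, then $T_\epsilon w\in M$ and $\|DT_\epsilon(w)\|_{X\to X}\le\frac12$.
\end{lemma}

The proof rests on the following inequality.

\begin{lemma}[Hardy inequality]\label{hardy}
For every $h\in X$ we have $\|Kh/S\|\le\frac4\lambda\|h\|$.
\end{lemma}

\begin{proof}
Let $v$ be a finite linear combination of the functions $\sin2\pi jx$. Integration by parts gives
\[
\int_0^{1/2}\frac{v^2}{\sin^22\pi x}\,dx=\frac1\pi\int_0^{1/2}\frac{v}{\sin2\pi x}\,v'\cos2\pi x\,dx .
\]
So $\|v/\sin2\pi x\|_{L^2}\le\frac1\pi\|v'\|_{L^2}$ by the Cauchy--Schwarz inequality.

By density and Fatou's lemma, we may assume that $h$, and hence $\psi=Kh$, is a finite linear combination of the functions $\sin2\pi jx\,\sin2\pi ky$. Applying the last inequality in $x$ and then in $y$, we get
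\[
\Big\|\frac\psi S\Big\|\le\frac1\pi\Big\|\frac{\partial_x\psi}{\sin2\pi y}\Big\|\le\frac1{\pi^2}\|\partial_x\partial_y\psi\|\le\frac1{2\pi^2}\|\Delta\psi\|=\frac4\lambda\|h\| .
\]
The third step is Parseval's identity together with $2jk\le j^2+k^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{contraction}]
By the maximum principle, $Kw\ge KS/2=S/(2\lambda)$ in $Q$. The function $f$ is non-decreasing and concave on $[0,\infty)$ with $f(0)=0$, and $0<S\le1$ in $Q$. Therefore
\begin{equation}\label{squeeze}
1\ge T_\epsilon w\ge f\Big(\frac S{2\lambda\epsilon}\Big)\ge S\,f\Big(\frac1{2\lambda\epsilon}\Big)\ge\frac S2\quad\text{in }Q,
\end{equation}
and so $T_\epsilon w\in M$. For any $h\in X$, the bound $tf'(t)\le\frac1{16}$ at $t=Kw/\epsilon$ gives
\[
|DT_\epsilon(w)h|=\frac1\epsilon f'\Big(\frac{Kw}\epsilon\Big)|Kh|\le\frac{|Kh|}{16\,Kw}\le\frac\lambda8\,\frac{|Kh|}S\quad\text{in }Q .
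\]
By symmetry and Lemma \ref{hardy}, $\|DT_\epsilon(w)h\|\le\frac12\|h\|$.
\end{proof}

Since $M$ is convex, Lemma \ref{contraction} shows that $T_\epsilon:M\to M$ is $\frac12$-Lipschitz. Let $w_\epsilon$ be its unique fixed point, and put $\psi_\epsilon=Kw_\epsilon$. Then $\psi_\epsilon$ is odd-odd, $\psi_\epsilon=\Delta^{-1}F_\epsilon(\psi_\epsilon)$, and $|\Delta\psi_\epsilon|=|w_\epsilon|\le1$.

The first two inequalities in \eqref{squeeze} show that $w_\epsilon\to1$ pointwise in $Q$ as $\epsilon\to0$. By bounded convergence, $w_\epsilon\to\sgn S$ in $L^p(\T)$ for every $p<\infty$. Given $\alpha\in[0,1)$, choose $p$ with $1-\frac2p>\alpha$. Then
\[
\|\psi_\epsilon-\psi_0\|_{C^{1,\alpha}}=\|K(w_\epsilon-\sgn S)\|_{C^{1,\alpha}}\le C\|w_\epsilon-\sgn S\|_{L^p}\longrightarrow0 .
\]

\subsection{On the smooth dependence on $\epsilon$}
Fix $\delta\in(0,\epsilon_0)$. The contraction property gives
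\[
\|w_\epsilon-w_\delta\|\le\tfrac12\|w_\epsilon-w_\delta\|+\|T_\epsilon w_\delta-T_\delta w_\delta\|,
\]
so $w_\epsilon\to w_\delta$ in $X$ as $\epsilon\to\delta$. The operator $I-DT_\delta(w_\delta)$ is invertible on $X$, because $\|DT_\delta(w_\delta)\|_{X\to X}\le\frac12$. By the implicit function theorem, the solutions $(\epsilon,w)$ of $w=T_\epsilon w$ near $(\delta,w_\delta)$ form the graph of a smooth function of $\epsilon$. By the continuity just proved, this function equals $w_\epsilon$ for $\epsilon$ near $\delta$.

Thus $\epsilon\mapsto w_\epsilon$ is smooth with values in $X$, and $\epsilon\mapsto\psi_\epsilon$ is smooth with values in $C^0(\T)$. If the latter map is smooth with values in $C^k(\T)$, then the identity
\[
\psi_\epsilon=Kf(\psi_\epsilon/\epsilon)
\]
and Lemma \ref{standard} show that it is smooth with values in $C^{k+1}(\T)$. By induction this holds for every $k$, so $\psi_\epsilon(x,y)$ is jointly smooth in $(\epsilon,x,y)$. Theorem \ref{main} is proved. \qed

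\begin{remark}
Theorem \ref{main} leaves the choice of $F_\epsilon$ free, and we have used that freedom. The construction in \cite{EH} takes $F_\epsilon=-\sgn*\rho_\epsilon$ for any even mollifier $\rho$, and yields a rate of convergence. For suitable $\rho$, so does ours.

Replace $\tanh$ by a smooth odd function that is concave on $[0,\infty)$, has slope at most $1$, and equals $1$ on $[2,\infty)$. Then \eqref{f} still holds. Since \eqref{f} is invariant under dilations of $t$, we may arrange that $f=1$ on $[\frac12,\infty)$. Now $F_\epsilon=-\sgn*\rho_\epsilon$ with $\rho=f'/2$. By \eqref{squeeze}, $w_\epsilon=\sgn S$ outside the set $E=\{|S|<\lambda\epsilon\}$, which has area at most $C\epsilon\ln\frac1\epsilon$ for small $\epsilon$. Among sets of given area, the integral of $|z-z'|^{-1}$ is largest on a disk centered at $z$. Hence, as in \cite[Theorem 2.1]{EH},
\[
\|\psi_\epsilon-\psi_0\|_{C^1}\le C\sup_z\int_E\frac{dz'}{|z-z'|}\le C|E|^{1/2}\le C\sqrt{\epsilon\ln\tfrac1\epsilon}.
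\]
For either choice of $f$, uniqueness of the fixed point gives $\psi_\epsilon(x,y)=\psi_\epsilon(y,x)$.
\end{remark}

\section{Singular steady states near $\psi_0$}\label{sec:singular}
To prove Theorem \ref{main2}, we solve a truncated equation and then show that the truncation has no effect. Constants in this section may depend on $s$. Note that $0<\beta<1$. For $t,\ell>0$ put
\[
g(t)=\max\{1,(\epsilon/t)^s\},\qquad m(\ell)=\Big(\frac{\epsilon^s\ell^2}{2\pi^2}\Big)^{\frac1{1+s}}.
\]
Then $g$ is non-increasing, $m$ is increasing, and
\begin{equation}\label{m}
\Big(\frac\epsilon{m(\ell)}\Big)^s=\frac{2\pi^2}{\ell^2}\,m(\ell)=(2\pi^2\epsilon)^{\beta/2}\ell^{-\beta}.
\end{equation}

\subsection{On the truncated equation}
The next lemma plays the role of the estimate from \cite{dP} that is used in \cite{EH}.

\begin{lemma}[Potential estimate]\label{potential}
If $h$ is measurable and $|h|\le Ad^{-\beta}$ on $\T$, then $Kh\in C^1(\T)$ and $\|Kh\|_{C^1}\le CA$.
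\end{lemma}

\begin{proof}
Fix $0<\gamma<1-\beta$. We claim that
\begin{equation}\label{kernel}
\sup_z\int_{\T}|z-z'|^{-1-\gamma}d(z')^{-\beta}\,dz'<\infty .
\end{equation}
The separatrices consist of four lines, so by symmetry it is enough to prove this with $|y'|$ in place of $d(z')$. Integration in $x'$ leaves at most
\[
C|y-y'|^{-\gamma}|y'|^{-\beta}\le C|y-y'|^{-\gamma-\beta}+C|y'|^{-\gamma-\beta}.
\]
Since $\gamma+\beta<1$, the claim follows.

Recall that $|G(z)|+|\nabla G(z)|\le C/|z|$. By \eqref{kernel}, $G*h$ and $\nabla G*h$ are bounded by $CA$, and the region $|z-z'|<r$ contributes at most $CAr^\gamma$ to them. What remains is the convolution of a bounded function with an integrable one, which is continuous. Letting $r\to0$ shows that $G*h$ and $\nabla G*h$ are continuous.
\end{proof}

For $v\in C^0(\T)$, let $h_v$ be the odd-odd function equal to $g(\max\{v,m(d)\})$ in $Q$. By \eqref{m} and Lemma \ref{potential},
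\begin{equation}\label{bounds}
0\le h_v-1\le C\epsilon^{\beta/2}d^{-\beta}\ \text{ in }Q,\qquad\|Kh_v-\psi_0\|_{C^1}\le C\epsilon^{\beta/2}.
\end{equation}
So the map $v\mapsto Kh_v$ sends $C^0(\T)$ into a bounded subset of $C^1(\T)$. If $v_n\to v$ uniformly, then $Kh_{v_n}\to Kh_v$ pointwise by \eqref{kernel} and dominated convergence, and hence uniformly by the $C^1$ bound. Schauder's theorem says that a continuous map of a Banach space into a compact subset of itself has a fixed point. We obtain an odd-odd function $\phi=Kh_\phi\in C^1(\T)$. Since $h_\phi\ge1$ in $Q$, the maximum principle gives $\phi\ge\psi_0>0$ in $Q$.

\subsection{On the removal of the truncation}

\begin{lemma}[Lower bound]\label{lower}
Let $R=(a,a+\ell)\times(b,b+\ell)\subset Q$ have a side on $\partial Q$. Then
\[
\phi\ge B:=m(\ell)\sin\frac{\pi(x-a)}\ell\,\sin\frac{\pi(y-b)}\ell\quad\text{in }R .
\]
\end{lemma}

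\begin{proof}
On the open set $U=\{z\in R:\phi<B\}$ we have $\phi<m(\ell)$ and $d\le\ell$. By \eqref{m},
\[
-\Delta\phi\ge g(m(\ell))\ge\frac{2\pi^2}{\ell^2}\,m(\ell)\ge-\Delta B\quad\text{in }U .
\]
Since $B=0\le\phi$ on $\partial R$, we have $\phi\ge B$ on $\partial U$. By the maximum principle, $U$ is empty.
\end{proof}

Given $z\in Q$, apply Lemma \ref{lower} to the square with center $z$ and side $2d(z)$. It gives $\phi(z)\ge m(2d(z))\ge m(d(z))$. Hence $h_\phi=g(\phi)$ in $Q$, and $\phi_\epsilon:=\phi$ solves \eqref{singular}. The upper bounds in Theorem \ref{main2} are \eqref{bounds}. The lower bound on $|\Delta\phi|$ follows from $|\phi|\le\|\nabla\phi\|_{L^\infty}d\le Cd$.

If $\tilde\phi$ is another solution, then $\phi-\tilde\phi$ is subharmonic on $\{\phi>\tilde\phi\}\cap Q$, because $g$ is non-increasing. It vanishes on the boundary of this set, so the set is empty. Exchanging $\phi$ and $\tilde\phi$ proves uniqueness, and uniqueness gives $\phi(x,y)=\phi(y,x)$.

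To check the Euler equations, let $u=\nabla^\perp\phi$ and $H(t)=\int_0^{|t|}g$. The field $u$ is continuous, and it lies in $W^{1,p}$ for $1<p<1/\beta$ by \eqref{bounds}. The function $H(\phi)$ is continuous on $\T$, and off the separatrices it is $C^1$ with the integrable gradient $-\Delta\phi\,\nabla\phi$. So it lies in $W^{1,1}(\T)$, and
\[
u\cdot\nabla u=\nabla\tfrac12|u|^2-\Delta\phi\,\nabla\phi=\nabla\big(\tfrac12|u|^2+H(\phi)\big)
\]
in the sense of distributions on $\T$.

\subsection{Lagrangian trajectories}
For $0<x\le\frac14$, apply Lemma \ref{lower} with $R=(0,2x)^2$. Both $\phi$ and $B$ vanish at $(x,0)$, so
\[
\partial_y\phi(x,0)\ge\frac{\pi\,m(2x)}{2x}=c\,\epsilon^{\beta/2}x^{1-\beta}.
\]
On the $x$-axis the velocity is $(-\partial_y\phi,0)$. A particle starting at $(x_0,0)$, with $0<x_0\le\frac14$, can therefore move along the axis and reach the origin at time
\[
\int_0^{x_0}\frac{dx}{\partial_y\phi(x,0)}\le C\epsilon^{-\beta/2}x_0^\beta<\infty .
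\]
Exchanging $x$ and $y$ and reversing time gives a trajectory that issues from the origin along the $y$-axis. Theorem \ref{main2} is proved. \qed

\appendix
\section{}\label{app}
The Green's function $G$ is smooth away from the origin, and $G(z)+\frac1{2\pi}\ln|z|$ is smooth near it. In particular $|G(z)|+|\nabla G(z)|\le C/|z|$. We have also used the following facts.

\begin{lemma}\label{standard}
Let $k\ge0$ be an integer.
\begin{enumerate}
\item[(a)] $K:L^p(\T)\to W^{2,p}(\T)$ is bounded for $1<p<\infty$. Hence $K$ is bounded from $L^2$ to $C^0$, from $L^p$ to $C^{1,1-2/p}$ for $2<p<\infty$, and from $C^k$ to $C^{k+1}$.
\item[(b)] If $h\in L^p(\T)$, $p>1$, is odd-odd and $h\ge0$ in $Q$, then $Kh$ is odd-odd and $Kh\ge0$ in $Q$.
\item[(c)] If $f\in C^\infty(\mathbb{R})$, then $v\mapsto f(v)$ is a smooth map of $C^k(\T)$ into itself.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the Calder\'on--Zygmund estimate with the Sobolev embeddings \cite[Chapters 7 and 9]{GT}. The last assertion follows because $K$ commutes with derivatives.

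(b) $K$ commutes with reflections, so $Kh$ is odd-odd. Being also continuous and periodic, $Kh$ vanishes on $\partial Q$. It is superharmonic in $Q$, so the maximum principle applies.

(c) The space $C^k(\T)$ is a Banach algebra, and
\[
f(v+h)-f(v)-f'(v)h=h^2\int_0^1(1-t)f''(v+th)\,dt .
\]
The right side is $O(\|h\|_{C^k}^2)$ in $C^k$ as $h\to0$. So the map is differentiable, and its derivative is multiplication by $f'(v)$. The same argument applies to $f'$, $f''$, and so on.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. 18 (1976), 620--709.

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}, Arch. Rational Mech. Anal. 127 (1994), 159--181.

\bibitem{BO} H. Brezis and L. Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. 10 (1986), 55--64.

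\bibitem{CS} A. Choffrut and V. \v{S}ver\'ak, \emph{Local structure of the set of steady-state solutions to the 2D incompressible Euler equations}, Geom. Funct. Anal. 22 (2012), 136--201.

\bibitem{CH} S.-N. Chow and J. K. Hale, \emph{Methods of Bifurcation Theory}, Springer, 1982.

\bibitem{CDG} P. Constantin, T. D. Drivas and D. Ginsberg, \emph{Flexibility and rigidity in steady fluid motion}, Comm. Math. Phys. 385 (2021), 521--563.

\bibitem{CRT} M. G. Crandall, P. H. Rabinowitz and L. Tartar, \emph{On a Dirichlet problem with a singular nonlinearity}, Comm. Partial Differential Equations 2 (1977), 193--222.

\bibitem{DFP} H. Dang, P. C. Fife and L. A. Peletier, \emph{Saddle solutions of the bistable diffusion equation}, Z. Angew. Math. Phys. 43 (1992), 984--998.

\bibitem{dP} M. A. del Pino, \emph{A global estimate for the gradient in a singular elliptic boundary value problem}, Proc. Roy. Soc. Edinburgh Sect. A 122 (1992), 341--352.

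\bibitem{De} S. A. Denisov, \emph{Double exponential growth of the vorticity gradient for the two-dimensional Euler equation}, Proc. Amer. Math. Soc. 143 (2015), 1199--1210.

\bibitem{El} T. M. Elgindi, \emph{Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\mathbb{R}^3$}, Ann. of Math. 194 (2021), 647--727.

\bibitem{EH} T. M. Elgindi and Y. Huang, \emph{Regular and singular steady states of the 2D incompressible Euler equations near the Bahouri--Chemin patch}, arXiv:2207.12640.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GXX} C. Gui, C. Xie and H. Xu, \emph{On a classification of steady solutions to two-dimensional Euler equations}, arXiv:2405.15327.

\bibitem{GLZ} Y. Guo, C. Li and C. Zhang, \emph{Boundary regularity theory of the singular Lane--Emden--Fowler equation in a Lipschitz domain}, arXiv:2503.16095.

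\bibitem{HZ} Y. Huang and C. Zhang, \emph{Optimal H\"older convergence of a class of singular steady states to the Bahouri--Chemin patch}, arXiv:2311.11112.

\bibitem{KS} A. Kiselev and V. \v{S}ver\'ak, \emph{Small scale creation for solutions of the incompressible two-dimensional Euler equation}, Ann. of Math. 180 (2014), 1205--1220.

\bibitem{RS} R.-O. Radu and N. Stevenson, \emph{Desingularization of nondegenerate rotating vortex patches}, arXiv:2511.18592.

\end{thebibliography}

\end{document}
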